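# Languages Recognized by Nilpotent Groups Have Generalized Star Height at Most One

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized star height of a regular language is the least nesting depth of stars needed to describe it when complementation is free. No language of height greater than one is known. The classical candidates count the occurrences of a scattered subword modulo some number. We show that all of these languages have height at most one. Hence so does every language recognized by a finite nilpotent group; this was known up to nilpotency class two. The result holds over arbitrary star-free prefix codes. As a consequence, one level of stars suffices for counting, modulo any number, the tuples which satisfy a quantifier-free formula with order and successor. It also suffices for all extensions of an abelian group by an elementary abelian group.

## 1 Introduction

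The star-free languages are those definable in first-order logic, and they are exactly the languages with an aperiodic syntactic monoid [8, 14]. Two classification problems grew out of this theorem, and both appear in Brzozowski's list of open problems [2, 10]. The dot-depth problem [3] asks how many alternations are needed to describe a star-free language. The generalized star-height problem asks how many nested stars are needed to describe a language which is not star-free.

There has been steady progress on the first problem. Kallas, Kufleitner, and Lauser [6] characterized the fragments $\Sigma_2[<,+1]$ and $\mathrm{FO}^2[<,+1]$ over finite and infinite words, and higher levels were treated in [9, 12]. These results relate a logical fragment, a kind of regular expression, and a class of finite monoids. We pursue the same connection on the other side of the star-free languages, where the monoids contain groups. Here it is not even known whether some language has height greater than one.

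The search for such a language has concentrated on groups. Henneman [5] showed that languages recognized by commutative groups have height at most one. The next natural class is that of nilpotent groups. Their languages are the Boolean combinations of the sets $L(u,c,n)$ of words in which $u$ occurs $c$ times modulo $n$ as a scattered subword [4, 15]. Pin, Straubing, and Thérien [11] proved height at most one for nilpotent groups of class two, and for $L(u,c,n)$ if $|u|=3$ and $n$ is square-free. They also treated semidirect products of commutative groups by $(\mathbb Z/2\mathbb Z)^r$. Bourne and Ruškuc [1] proved the same bound for counting contiguous factors. As far as we know, the question has remained open for nilpotent groups of class three and higher. We settle it for all classes. We do not settle the star-height problem for arbitrary regular languages.

A single star can count the words of a star-free prefix code modulo $n$. While counting, it can skip a set $Z$ of codewords, provided that $Z^*$ is star-free. Subtracting the two counts gives the number of codewords in $Z$; this idea is taken from [11]. Iterating it meets two obstacles. First, later letters of the subword may occur inside the skipped stretches. We remove this obstacle using the classical product formula for subword counts. Second, once letters have been grouped into longer codewords, $Z^*$ is usually not star-free. We therefore count long runs of $Z$ at two different speeds, which leaves only the ends of long runs to be counted. Our main combinatorial result shows that, after a bounded number of repetitions of this step, the remaining words can be skipped.

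**Outline** In Section 3 we show that iterated sums over star-free prefix codes have height at most one (Theorem 3.1), and we derive the result on nilpotent groups (Theorem 3.2). The combinatorial ingredient (Theorem 4.1) is proved in Section 4, which does not depend on Section 3. We then add the successor predicate (Theorem 5.1) and treat a family of groups which are not nilpotent (Theorem 6.1).

## 2 Preliminaries

**Words** We fix a finite alphabet $\Gamma$ and write $\varepsilon$ for the empty word. For $L\subseteq\Gamma^*$ let $L^{\le b}=\{\varepsilon\}\cup L\cup\dots\cup L^b$. The number of occurrences of $u$ as a scattered subword of $w$ is $\binom wu$, and
$$L(u,c,n)=\Big\{w\in\Gamma^* \;\Big|\; \tbinom wu\equiv c \pmod n\Big\}.$$
We use the following theorem of Eilenberg and Thérien [4, 15]: a language is recognized by a finite nilpotent group if and only if it is a Boolean combination of languages $L(u,c,n)$.

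**Star Height** A *generalized regular expression* is built from finite languages using union, complement, product, and star. The *height* of a language is the least nesting depth of stars in such an expression for it. The languages of height zero are the *star-free* ones. The languages of height at most one are closed under Boolean operations and products, and they include $K^*$ for every star-free $K$. A function from a subset of $\Gamma^*$ to a finite set *has height at most one* if all its fibers do. For functions with a common domain and values in $\mathbb Z/n\mathbb Z$, this property is preserved by sums and products.

A deterministic finite automaton is *counter-free* if $q\cdot u^t=q$ with $t\ge1$ implies $q\cdot u=q$. The following facts are standard [8, 14]. In a counter-free automaton, every set $\{x\mid q\cdot x=q'\}$ is star-free. The minimal automaton of a star-free language is counter-free. Any finitely many star-free languages are recognized by a common homomorphism to a finite aperiodic monoid, and the fibers of such a homomorphism are star-free.

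**Codes** In this paper, a *code* is a star-free set $K\subseteq\Gamma^+$ in which no word is a proper prefix of another. Every word in $K^*$ has a unique factorization into words of $K$.

Let $K\neq\emptyset$ be a code. Its minimal complete automaton has a state set $Q$, an initial state $q_0$, and a single final state $r$. We obtain the *automaton of $K^*$* by replacing the transitions leaving $r$ by copies of those leaving $q_0$. From now on, $q\cdot x$ refers to this automaton. Thus $r\cdot x=r$ if and only if $x\in K^*$.

A *visit* of a run on $x$ is a position $i\in\{0,\dots,|x|-1\}$ such that the run is in state $r$ after $i$ letters. Let $R(q,i,q')$ be the set of words whose run from $q$ has exactly $i$ visits and ends in $q'$.

**Lemma 2.1** *Every set $R(q,i,q')$ is star-free.*

*Proof:* The set $R(q,0,q')$ consists of the words which lead from $q$ to $q'$ in the minimal automaton and have no proper prefix leading from $q$ to $r$. The set $R(r,1,q')$ consists of the non-empty words which lead from $q_0$ to $q'$ in the minimal automaton and have no proper prefix in $K$. Both sets are star-free. For $i\geq1$ we have $R(q,i,q')=R(q,0,r)\,K^{i-1}R(r,1,q')$. □

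A code $K$ is *pure* if $u^t\in K^*$ with $t\ge1$ implies $u\in K^*$. By unique factorization, every star-free subset of a pure code is pure. The next lemma goes back to Restivo [13]; we include the short proof.

**Lemma 2.2** *If $K$ is a pure code, then $K^*$ is star-free.*

*Proof:* We may assume $K\ne\emptyset$, and we show that the automaton of $K^*$ is counter-free. Let $q\cdot u^t=q$. If this run has no visit, then it is a run of the minimal automaton of $K$, and hence $q\cdot u=q$. Otherwise $u=u_1u_2$ and $q\cdot u^iu_1=r$ for some $i<t$. Then $(u_2u_1)^t\in K^*$, so $u_2u_1\in K^*$. Therefore the state $q\cdot u^{i+1}=r\cdot u_2$ is fixed by $u$. Since $q$ is reached from this state by a power of $u$, we get $q\cdot u=q$. □

**Iterated Sums** Let $n\ge1$. A *weight* on a code $K$ is a function $\varphi\colon K\to\mathbb Z/n\mathbb Z$ with star-free fibers. Examples are the constant weight $\mathbf 1$ and the characteristic function $\mathbf 1_Z$ of a star-free set $Z\subseteq K$. The *iterated sum* of the weights $\varphi_1,\dots,\varphi_k$ is the function on $K^*$ given by
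$$\langle\varphi_1,\dots,\varphi_k\rangle_K(x_1\cdots x_\ell)=\sum_{i_1<\dots<i_k}\varphi_1(x_{i_1})\cdots\varphi_k(x_{i_k})\qquad\text{for } x_1,\dots,x_\ell\in K.$$
Its *order* is $k$. For $k=0$ it is the constant $1$. Iterated sums are linear in each weight. The restriction of an iterated sum to $K^{\le b}$ has star-free fibers, because each fiber is a finite union of products of intersections of fibers of the weights.

We use two identities which are well known for subword counts, see [7, Chapter 6]. For $v,w\in K^*$ we have
$$\langle\varphi_1,\dots,\varphi_k\rangle_K(wv)=\sum_{i=0}^k\langle\varphi_1,\dots,\varphi_i\rangle_K(w)\;\langle\varphi_{i+1},\dots,\varphi_k\rangle_K(v).\tag{1}$$
Moreover,
$$\langle\varphi_1,\dots,\varphi_i\rangle_K\cdot\langle\varphi_{i+1},\dots,\varphi_k\rangle_K=\sum_{\sigma}\langle\sigma\rangle_K+E,\tag{2}$$
where $\sigma$ ranges over the $\binom ki$ shuffles of the two sequences and $E$ is a sum of iterated sums of order less than $k$. To see (2), sort the pairs of index tuples by their relative order. The pairs which share an index contribute to $E$, with the pointwise product of two weights at that index.

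## 3 Iterated sums and nilpotent groups

Our main result concerns arbitrary codes. This generality is needed for the induction, even if one is only interested in the code $\Gamma$.

**Theorem 3.1** *Let $K$ be a code, let $n\ge1$, and let $\varphi_1,\dots,\varphi_k\colon K\to\mathbb Z/n\mathbb Z$ be weights. Then $\langle\varphi_1,\dots,\varphi_k\rangle_K$ has height at most one.*

We postpone the proof to the end of the section and first record the consequences for nilpotent groups.

**Theorem 3.2** *The following languages have generalized star height at most one:*

(1) *every language $L(u,c,n)$;*

(2) *every language recognized by a finite nilpotent group;*

(3) *every language $\eta^{-1}(g)$, where $K$ is a code, $G$ is a finite nilpotent group, $g\in G$, and $\eta\colon K^*\to G$ is a homomorphism whose restriction to $K$ has star-free fibers.*

*Proof:* For (1), note that $\binom{w}{a_1\cdots a_k}$ modulo $n$ equals $\langle\mathbf 1_{\{a_1\}},\dots,\mathbf 1_{\{a_k\}}\rangle_\Gamma(w)$. Assertion (2) follows by the theorem of Eilenberg and Thérien.

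For (3), assign to $x_1\cdots x_\ell\in K^*$ the word $\eta(x_1),\dots,\eta(x_\ell)$ over the alphabet $G$. Whether this word evaluates to $g$ is a Boolean combination of congruences on its subword counts. Each of these counts is an iterated sum over $K$ of characteristic functions of fibers of $\eta$. □

**Example 3.3** Let $\Gamma=\{a,b\}$ and $K=\Gamma^2$. We want to count the codewords $aa$ in a word of $K^*$. They cannot be skipped, since $(aa)^*$ is not star-free. Instead, we parse the word by the code
$$J=\{ab,\ ba,\ bb,\ aaab,\ aaba,\ aabb,\ aaaa\}.$$
On $J^*$, the number of codewords $aa$ is $2T-2T'-N$. Here $T$ is the number of words of $K$, $T'$ is the number of words of $J$, and $N$ is the number of words of $J$ in $\{aaab,aaba,aabb\}$. Each of these three words is primitive and hence forms a pure code. So each of them can be skipped, and thus counted. ◇

For the rest of this section we fix $n$ and $k\ge1$, and *we assume that Theorem 3.1 holds for all codes and all orders less than $k$.*

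A *grouping* of a code $K$ is a code $J\subseteq K^{\le b}$, for some $b$, such that $K^*=J^*V$ for some star-free set $V\subseteq K^{\le b}$. If $\varphi$ is a weight on $K$, then the restriction of $\langle\varphi\rangle_K$ to $J$ is a weight on $J$. We denote it by $\varphi^J$.

**Lemma 3.4** *Let $J$ be a grouping of $K$. Then $\langle\varphi_1,\dots,\varphi_k\rangle_K$ has height at most one if and only if $\langle\varphi_1^J,\dots,\varphi_k^J\rangle_J$ has height at most one.*

*Proof:* Let $f=\langle\varphi_1,\dots,\varphi_k\rangle_K$. For an interval $I=\{i,\dots,j\}$ let $\varphi_I$ be the restriction of $\langle\varphi_i,\dots,\varphi_j\rangle_K$ to $J$. This is a weight on $J$. Collecting the selected words of $K$ which lie in the same word of $J$, we obtain on $J^*$
$$f=\sum\langle\varphi_{I_1},\dots,\varphi_{I_t}\rangle_J,$$
where the sum ranges over the partitions of $\{1,\dots,k\}$ into consecutive non-empty intervals. The term with $t=k$ is $\langle\varphi_1^J,\dots,\varphi_k^J\rangle_J$, and all other terms have order less than $k$. Hence that term has height at most one if and only if the restriction of $f$ to $J^*$ does.

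If $f$ has height at most one, then so does its restriction to $J^*$, because $J^*$ has height at most one. Conversely, suppose that the restriction has height at most one. Let $w\in J^*$ and $v\in V$. By (1), the value $f(wv)$ is determined by $f(w)$, by iterated sums of order less than $k$ at $w$, and by iterated sums at $v$. The last have star-free fibers on $V$. Thus every fiber of $f$ is a finite union of products $HV'$, where $H$ has height at most one and $V'$ is star-free. □

**Lemma 3.5** *If one of the weights $\varphi_1,\dots,\varphi_k$ is $\mathbf 1$, then $\langle\varphi_1,\dots,\varphi_k\rangle_K$ has height at most one.*

*Proof:* We use induction on an index $i$ with $\varphi_i=\mathbf 1$. Let $i=1$. The code $J=K^n$ is a grouping of $K$, and $\mathbf 1^J=0$ in $\mathbb Z/n\mathbb Z$. So the claim follows from Lemma 3.4.

For $i>1$ apply (2) to
$$\langle\varphi_1,\dots,\varphi_{i-1}\rangle_K\cdot\langle\mathbf 1,\varphi_{i+1},\dots,\varphi_k\rangle_K.$$
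Both factors and all terms of $E$ have order less than $k$. One shuffle is $\varphi_1,\dots,\varphi_k$. In every other shuffle, the weight $\mathbf 1$ has moved to a position less than $i$. The claim follows by subtraction. □

We say that a star-free set $Z\subseteq K$ is *solved in $K$* if $\langle\mathbf 1_Z,\varphi_2,\dots,\varphi_k\rangle_K$ has height at most one for all weights $\varphi_2,\dots,\varphi_k$ on $K$. A finite disjoint union of solved sets is solved.

**Lemma 3.6** *Every pure code $Z\subseteq K$ is solved in $K$.*

*Proof:* Fix $\varphi_2,\dots,\varphi_k$. After partitioning $Z$, we may assume that each $\varphi_i$ is constant on $Z$. Then $\varphi_i=c_i\mathbf 1+\psi_i$, where $\psi_i$ vanishes on $Z$. With $Y=K\setminus Z$ we also have $\mathbf 1_Z=\mathbf 1-\mathbf 1_Y$. By linearity and Lemma 3.5, it suffices to consider $f=\langle\mathbf 1_Y,\psi_2,\dots,\psi_k\rangle_K$.

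By Lemma 2.2, the set $J=Z^*Y$ is star-free and hence a code. Setting $\psi_i'(zy)=\psi_i(y)$ for $z\in Z^*$ and $y\in Y$ defines weights on $J$. We have $K^*=J^*Z^*$, and
$$f(wz)=\langle\mathbf 1,\psi_2',\dots,\psi_k'\rangle_J(w)\qquad\text{for }w\in J^*,\ z\in Z^*.$$
The right-hand side has height at most one by Lemma 3.5. The fibers of $f$ are the products of its fibers with $Z^*$. □

For a star-free set $Z\subseteq K$ and $m\geq1$ let
$$K[Z,m]=Z^m\cup\bigcup_{0\le j<m}Z^j(K\setminus Z).$$
This is a grouping of $K$, with $V=Z^{\le m-1}$. Moreover, $K[Z,2m]$ is a grouping of $K[Z,m]$, with $V=\{\varepsilon\}\cup Z^m$. The next lemma is the general form of Example 3.3.

**Lemma 3.7** *Let $Z\subseteq K$ be star-free and let $m\ge1$. If the sets $Z^j(K\setminus Z)$ for $m\le j<2m$ are solved in $K[Z,2m]$, then $Z$ is solved in $K$.*

*Proof:* Let $Y=K\setminus Z$, let $J=K[Z,2m]$, and let $W=\bigcup_{m\le j<2m}Z^jY$. Let $T_0$, $T_1$, and $T_2$ be the weights on $J$ which count the words of $K$, of $K[Z,m]$, and of $J$, respectively. The relevant values are as follows.

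| word in | $(\mathbf 1_Z)^J$ | $T_0$ | $T_1$ | $T_2$ | $\mathbf 1_W$ |
|---|---|---|---|---|---|
| $Z^jY$, $\ 0\le j<m$ | $j$ | $j+1$ | $1$ | $1$ | $0$ |
| $Z^jY$, $\ m\le j<2m$ | $j$ | $j+1$ | $2$ | $1$ | $1$ |
| $Z^{2m}$ | $2m$ | $2m$ | $2$ | $1$ | $0$ |

Thus
$$(\mathbf 1_Z)^J=T_0+T_1-2T_2-\mathbf 1_W.\tag{3}$$
Let $\varphi_2,\dots,\varphi_k$ be weights on $K$. Each $T_i$ is induced by the constant weight on a code of which $J$ is a grouping, and each $\varphi_j^J$ is induced by a weight on that same code. By Lemmas 3.5 and 3.4, the sum $\langle T_i,\varphi_2^J,\dots,\varphi_k^J\rangle_J$ has height at most one. The same holds with $\mathbf 1_W$ in place of $T_i$, by assumption. Now (3) and Lemma 3.4 give the claim. □

It remains to show that repeated use of Lemma 3.7 ends with pure codes. For this we use Theorem 4.1 below. It attaches to every word $x$ a partial map $\nu(x)$ on a fixed finite set, and a natural number $h(x)$ which depends only on $\nu(x)$.

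*Proof (Theorem 3.1):* We use induction on $k$. For $k=0$ the only non-empty fiber is $K^*$. Let $k\ge1$, and let $K_0$ be the code in the theorem. We may assume $K_0\ne\emptyset$, and we define $\nu$ and $h$ with respect to $K_0$. We claim:

> If $K\subseteq K_0^{\le b}$ is a code, for some $b$, and if $Z_0\subseteq K$ is a non-empty star-free set on which $\nu$ is constant, then $Z_0$ is solved in $K$.

The proof is by induction on $h(Z_0)$, simultaneously for all $K$ and $b$. Take the number $m$ and the partition of $Z_0$ from Theorem 4.1, and let $Z$ be one of its parts. For $m\le j<2m$, the set $Z^j(K\setminus Z)$ is a finite disjoint union of star-free sets $W$ on which $\nu$ is constant. Each $W$ is pure or satisfies $h(W)<h(Z_0)$. In the first case $W$ is solved in $K[Z,2m]$ by Lemma 3.6. In the second case it is solved in $K[Z,2m]\subseteq K_0^{\le 2mb}$ by induction. By Lemma 3.7, the set $Z$ is solved in $K$. Hence so is $Z_0$, which proves the claim.

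The fibers of $\nu$ are star-free. So every star-free subset of $K_0$ is solved in $K_0$. Since $\varphi_1$ is a linear combination of the characteristic functions of its fibers, the theorem follows. □

## 4 The ends of long runs

Throughout this section, $K_0$ is a non-empty code. Runs and visits refer to the automaton of $K_0^*$, which has the state set $Q$ and the distinguished state $r$. Let $s=|Q|$.

For $c\ge0$ and $x\in\Gamma^*$ let $\nu_c(x)$ be the partial map $q\mapsto q\cdot x$, defined for those $q$ whose run on $x$ has at most $c$ visits. Let $F_c(x)$ be the set of periodic points of $\nu_c(x)$. It is the image of the $s$-th power of $\nu_c(x)$, and it grows with $c$. We write
$$\nu(x)=\nu_0(x)\qquad\text{and}\qquad h(x)=|F_0(x)|.$$
The map $\nu$ is a homomorphism to the monoid of partial maps on $Q$, and its fibers are star-free by Lemma 2.1. If $\nu$ is constant on a non-empty set $Z$, then $h(Z)$ denotes the common value of $h$ on $Z$.

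**Theorem 4.1** *Let $K\subseteq K_0^{\le b}$ be a code, and let $Z_0\subseteq K$ be a non-empty star-free set on which $\nu$ is constant. There are a number $m\ge1$ and a finite partition of $Z_0$ into star-free sets with the following property. For every part $Z$ and every $j\ge m$, the set $Z^j(K\setminus Z)$ has a finite partition into star-free sets $W$ such that $\nu$ is constant on $W$, and*

$$W\text{ is pure}\qquad\text{or}\qquad h(W)<h(Z_0).$$

If $W$ is not pure, then some periodic word has two different factorizations into words of $W$. Unless $h$ drops, we show that these factorizations advance at comparable speeds. The partition of $Z_0$ is chosen so that they then leave their runs of $Z$ at the same position, and this forces them to coincide.

We begin with the partitions. Let
$$g=2sb+1,\qquad m=g(g+2s+2),\qquad C=g^sb.$$
Let $\mu$ be a homomorphism from $\Gamma^*$ to a finite aperiodic monoid which recognizes $Z_0$, the set $\{\varepsilon\}$, and all sets $R(q,i,q')$ with $i\le C$.

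For $x\in K$ we have $r\in F_b(x)$. The chain $F_b(x)\subseteq F_{gb}(x)\subseteq\dots\subseteq F_C(x)$ consists of $s+1$ non-empty subsets of $Q$. Hence there is a least $c=c(x)\in\{b,gb,\dots,g^{s-1}b\}$ with
$$F_c(x)=F_{gc}(x).\tag{4}$$
We write $F(x)$ for this set. The element $\mu(x)$ determines $c(x)$, $F(x)$, and all maps $\nu_i(x)$ with $i\le C$.

Let $G\subseteq Q$ with $r\in G$. Given a finite or right-infinite word, we start one run in every state of $G$. We cut the word at each position where at least one of these runs is in state $r$. The factors between consecutive cuts are the *pieces* of the word with respect to $G$.

Let $x\in Z_0$. With respect to $F(x)$, the word $x$ is a product of pieces $p_1\cdots p_d$ with $1\le d\le sC$. We set
$$P_i=\mu^{-1}(\mu(p_i))\qquad\text{and}\qquad Z(x)=P_1\cdots P_d.$$

**Lemma 4.2** *With this notation:*

(1) *If a word has a prefix $p_1'\cdots p_\ell'$ with $\ell\le d$ and $p_i'\in P_i$, then $p_1',\dots,p_\ell'$ are its first $\ell$ pieces with respect to $F(x)$.*

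(2) *The sets $Z(x)$ for $x\in Z_0$ form a finite partition of $Z_0$ into star-free sets, and $\mu$ is constant on each of them.*

*Proof:* A prefix $p$ of a word is its first piece with respect to $G$ if and only if the following conditions hold: $p\neq\varepsilon$, the run from $r$ on $p$ has exactly one visit, the runs from the other states of $G$ have no visit, and $r\in G\cdot p$. These conditions depend only on $G$ and $\mu(p)$. If they hold, then $G\cdot p$ also depends only on $G$ and $\mu(p)$. Assertion (1) follows by induction on $\ell$.

Every $x'\in Z(x)$ satisfies $\mu(x')=\mu(x)$. Hence $x'\in Z_0$ and $F(x')=F(x)$, and (1) yields $Z(x')=Z(x)$. There are only finitely many such sets because $d\le sC$. □

Fix a part $Z=P_1\cdots P_d$, and let $c$ and $F$ be the common values of $c(x)$ and $F(x)$ on $Z$. For $y\in K\setminus Z$ let $\ell(y)$ be the largest $\ell\le d$ such that $y$ has a prefix in $P_1\cdots P_\ell$. Since $K$ is a prefix code, we have $\ell(y)<d$. We partition $K\setminus Z$ according to the values of $\ell(y)$ and $\nu(y)$. The parts are star-free. For $j\geq m$, the sets
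$$W=Z^jY,\qquad Y\text{ a part of }K\setminus Z,$$
form the required partition of $Z^j(K\setminus Z)$. Each $W$ is a code on which $\nu$ is constant. For $z\in Z$, the image of $\nu(z)^s$ has $h(Z)$ elements. Since $j\ge s$, this gives $h(W)\le h(Z)=h(Z_0)$.

For the next two lemmas we fix such a set $W$, and *we assume $h(W)=h(Z)$.* We consider two factorizations of a two-sided infinite word $\alpha$ into words of $W$, and we call them the two *parses*. Each parse refines to a factorization into words of $K$, which we call its *blocks*. So $j$ blocks in $Z$ alternate with one block in $Y$. Each parse refines further to a factorization into words of $K_0$. The boundaries of these words are the visits of a run on $\alpha$, the *run of the parse*. It has at most $b$ visits on each block of the parse, the first one at the start of the block. Two blocks *overlap* if they share a letter of $\alpha$.

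**Lemma 4.3** *Every block of one parse overlaps at most $g$ blocks of the other parse.*

*Proof:* All words $w\in W$ induce the same permutation of the $h(W)$ periodic points of $\nu(w)$. Following these points along the first parse gives $h(W)$ runs on $\alpha$. They have no visit, and they are in pairwise different states at every position.

Consider $s$ consecutive blocks of the first parse which lie in $Z$. At the end of these blocks, the $h(W)$ runs are in the image of $\nu(z)^s$ for $z\in Z$. This image has $h(Z)=h(W)$ elements, so they occupy all of it. Suppose that the run of the second parse has no visit on these $s$ blocks. Then it also ends in this image. It therefore merges with a run without visits, which is impossible. So it has a visit on these blocks.

Any $2s$ consecutive blocks include $s$ consecutive blocks in $Z$. Hence any $2sb$ consecutive blocks of the first parse contain $b$ consecutive visits of the run of the second parse. One of these visits is the start of a block of the second parse. Consequently, a block of the second parse cannot have $2sb$ blocks of the first parse in its interior, and so it overlaps at most $2sb+1=g$ of them. The same argument applies with the parses exchanged. □

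All words of $Z$ induce the same permutation of $F$. Thus, along a maximal sequence of blocks in $Z$ of one parse, there are $|F|$ runs which occupy the states of $F$ at every block boundary. We call these runs the *bundle* of the sequence, and we continue them to the right over all of $\alpha$. Within the sequence they are in pairwise different states, and each has at most $c$ visits per block. Since $r\in F$, the bundle contains the run of the parse.

**Lemma 4.4** *The first parse has a block $B\in Z$ which overlaps only blocks in $Z$ of the second parse, and such that the two corresponding bundles coincide from the start of $B$ onwards.*

*Proof:* Take $g+2s+2$ consecutive blocks in $Z$ of the first parse. By Lemma 4.3, they overlap at most $m\le j$ consecutive blocks of the second parse. At most one of those is not in $Z$, and it overlaps at most $g$ of the chosen blocks. Hence there are consecutive blocks $B_0,\dots,B_s\in Z$ of the first parse which overlap only blocks in $Z$ of the second parse. The latter blocks belong to a single maximal sequence.

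Consider a run in the bundle of that sequence. It has at most $gc$ visits on each $B_i$. So on each of $B_0,\dots,B_{s-1}$ its state changes according to the map $\nu_{gc}(z)$, which is the same for all $z\in Z$. At the start of $B_s$ it is therefore in $F_{gc}(z)$, and this set equals $F$ by (4). The $|F|$ runs of the bundle are in different states, so they occupy all of $F$ at the start of $B_s$. The same is true for the bundle of the first parse. Take $B=B_s$. □

*Proof (Theorem 4.1):* It remains to show that $W$ is pure if $h(W)=h(Z)$. Let $u^t\in W^*$ with $u\ne\varepsilon$ and $t\geq1$, and let $\alpha=\cdots uuu\cdots$. Repeating the factorization of $u^t$ gives a first parse of $\alpha$, with a boundary at position $0$. Shifting it by $|u|$ gives a second parse.

It suffices to find a common boundary between words of $W$. Indeed, the two parses agree to the right of such a boundary, since $W$ is a prefix code. Both have period $t|u|$, so they agree everywhere. Then $|u|$ is a boundary of the first parse, and $u\in W^*$.

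Let $B$ be the block from Lemma 4.4. From the start of $B$ onwards, cut $\alpha$ at the visits of the common bundle. This gives an infinite sequence of pieces $p_1,p_2,\dots$. Extend $P_1,\dots,P_d$ periodically by $P_{i+d}=P_i$.

According to the first parse, $B=p_1\cdots p_d$ with $p_i\in P_i$. In the second parse, $B$ starts after $e$ pieces of some block, where $0\le e<d$. All blocks overlapping $B$ are in $Z$, so $p_i\in P_{e+i}$ for $1\le i\le d$. Since the sets $P_i$ are fibers of $\mu$, we obtain
$$P_{e+i}=P_i\qquad\text{for all } i.$$
Thus, as long as it stays in $Z$, either parse requires the piece $p_i$ to lie in $P_i$.

Let $i$ be minimal with $p_i\notin P_i$. It exists, for otherwise all blocks of the first parse after $B$ would lie in $Z$. Consider either parse. Starting from a block boundary, every complete group of $d$ pieces before $p_i$ is a word of $Z$. It is therefore the next block, and the bundle returns to $F$ at its end. Eventually we reach a block $y$ whose start is followed by $\ell<d$ pieces in $P_1,\dots,P_\ell$ and then by $p_i\notin P_{\ell+1}$.

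By Lemma 4.2 (1), the word $y$ has no prefix in $P_1\cdots P_{\ell+1}$. In particular $y\notin Z$, and so $y\in Y$. The product of the $\ell$ pieces is a proper prefix of a word in $Z$. As $K$ is a prefix code, $y$ is not a prefix of this product. So the product is a prefix of $y$, and hence $\ell=\ell(y)$.

The value $\ell(y)$ is the same for all $y\in Y$. Therefore both parses have a block in $Y$ which starts this same number of pieces before $p_i$. These two blocks start at the same position, so they are equal. Their end is a common boundary between words of $W$. □

## 5 Counting with successor

A sentence of $\Sigma_1[<,+1]$ asserts that some tuple of positions satisfies a quantifier-free formula. Its atoms are label tests, $x=y$, $x<y$, and $x=y+1$. Such a sentence defines a star-free language. We show that counting the tuples modulo $n$ costs at most one star. This covers scattered subwords and contiguous factors [1] at the same time.

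**Theorem 5.1** *Let $\psi(x_1,\dots,x_k)$ be a quantifier-free formula over $[<,+1]$, and let $n\ge1$. The function which maps a word to the number of tuples satisfying $\psi$, modulo $n$, has height at most one.*

*Proof:* Sort the tuples by the atomic formulas which they satisfy, and merge adjacent selected positions into factors. Then the number of tuples is a finite sum of functions of the following kind. Given $u_1,\dots,u_t\in\Gamma^+$, count the factorizations
$$w=w_0u_1w_1\cdots u_tw_t\qquad\text{with }w_1,\dots,w_{t-1}\ne\varepsilon.$$
Choose $\ell>\sum_i(|u_i|+1)$. By splitting the count further, we may prescribe the starting position of each $u_i$ modulo $\ell$. By the choice of $\ell$, there is an offset $o<\ell$ such that no boundary congruent to $o$ modulo $\ell$ lies inside an occurrence of some $u_i$ or at one of its ends.

Up to finitely many exceptions, every word can be written as $w=v\,y_1\cdots y_N\,v'$ with $|v|=o$, $y_i\in\Gamma^\ell$, and $|v'|<\ell$. Each $u_i$ lies within one of these factors, and occurrences in different factors are not adjacent. For a non-empty interval $I\subseteq\{1,\dots,t\}$ and $y\in\Gamma^\ell$, let $\varphi_I(y)$ count the ways of placing the words $u_i$ with $i\in I$ inside $y$. They have to appear in order, non-adjacently, and with the prescribed residues, where $y$ starts at offset $o$. Each $\varphi_I$ is a weight on the finite code $\Gamma^\ell$.

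For fixed $v$ and $v'$, the count is a linear combination of values
$$\langle\varphi_{I_1},\dots,\varphi_{I_j}\rangle_{\Gamma^\ell}(y_1\cdots y_N),$$
with coefficients counting the placements of the remaining words in $v$ and $v'$. By Theorem 3.1, each fiber is, up to finitely many words, a finite union of sets $vHv'$ where $H$ has height at most one. □

## 6 Extensions of abelian groups

The case $k=1$ of Theorem 3.1 also applies to groups which are not nilpotent. For $p=2$, the following theorem is essentially the result on semidirect products in [11].

**Theorem 6.1** *Let $G$ be a finite group with an abelian normal subgroup $A$ such that $G/A\cong(\mathbb Z/p\mathbb Z)^e$ for a prime $p$ and some $e\geq1$. Then every language recognized by $G$ has height at most one.*

**Corollary 6.2** *Every language recognized by a group of order less than $20$ has height at most one. In particular, this holds for the alternating group $A_4$.*

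*Proof:* Every such group is nilpotent or has an abelian normal subgroup of prime index. □

**Lemma 6.3** *Let $p$ be prime, let $\chi\colon\Gamma^*\to\mathbb Z/p\mathbb Z$ be a homomorphism, let $i\in\mathbb Z/p\mathbb Z$, and let $a\in\Gamma$. Let $N_{\chi,i,a}(w)$ be the number of prefixes $ua$ of $w$ with $\chi(u)=i$. For every $n\ge 1$, the function $N_{\chi,i,a}$ modulo $n$ has height at most one.*

*Proof:* Consider the automaton on $\mathbb Z/p\mathbb Z$ in which a word $u$ adds $\chi(u)$. Make the state $i$ absorbing. The resulting automaton is counter-free: if $\chi(u)\ne0$, then the powers of $u$ lead from every state to $i$, since $p$ is prime. Hence the following sets, defined in the original automaton, are star-free:

- the set $U$ of words leading from $0$ to $i$ for the first time,
- the set $K$ of non-empty words leading from $i$ back to $i$ for the first time,
- the set $V$ of words which start in $i$ and do not return to $i$.

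The set $K$ is a code. Outside the star-free set $U\Gamma^*=UK^*V$ the count is zero. For $u\in U$, $w\in K^*$, and $v\in V$, the count at $uwv$ is congruent to $\langle\mathbf 1_{K\cap a\Gamma^*}\rangle_K(w)$, plus one if $v$ starts with $a$. Now apply Theorem 3.1. □

*Proof (Theorem 6.1):* Let $\eta\colon\Gamma^*\to G$ be a homomorphism, and let $\theta$ be its composition with the projection onto $E=G/A$, written additively. For $x\in E$ and $a\in\Gamma$ let $N_{x,a}(w)$ be the number of prefixes $ua$ of $w$ with $\theta(u)=x$.

Choose coset representatives $\tau(x)\in G$ with $\tau(0)=1$, and define $\gamma(x,a)\in A$ by $\tau(x)\,\eta(a)=\gamma(x,a)\,\tau(x+\theta(a))$. Since $A$ is abelian,
$$\eta(w)=\Big(\prod_{x,a}\gamma(x,a)^{N_{x,a}(w)}\Big)\,\tau(\theta(w)).$$
The function $\theta$ has height at most one by Theorem 3.2. So it suffices to treat $N_{x,a}$ modulo $|A|$.

The zero element of $E$ lies in the kernel of all $p^e$ linear forms $\lambda\colon E\to\mathbb Z/p\mathbb Z$, and every other element lies in the kernel of exactly $p^{e-1}$ of them. Hence
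$$(p^e-p^{e-1})\,N_{x,a}(w)=\sum_\lambda N_{\lambda\theta,\lambda(x),a}(w)-p^{e-1}\tbinom wa.$$
By Lemma 6.3 and Theorem 3.2, the right-hand side modulo $(p^e-p^{e-1})|A|$ has height at most one. It determines $N_{x,a}(w)$ modulo $|A|$. □

## 7 Summary

We showed that iterated sums over star-free prefix codes can be evaluated modulo any number without nesting stars. A constant weight is eliminated by grouping $n$ codewords, and a pure set of codewords is counted by skipping it. Identity (3) and Theorem 4.1 reduce all other weights to these two cases. Every step is effective, so an expression of height at most one can be computed. Table 1 compares the resulting classes with earlier work.

| Languages | Earlier results | Height at most one | |
|---|---|---|---|
| subword counting $L(u,c,n)$ | $\lvert u\rvert\le2$; $\lvert u\rvert=3$ with $n$ square-free [11] | all $u$ and $n$ | Thm. 3.2 |
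| nilpotent groups | class at most two [5, 11] | all classes | Thm. 3.2 |
| modular counting over $[<,+1]$ | one contiguous factor [1] | all quantifier-free formulas | Thm. 5.1 |
| abelian by $(\mathbb Z/p\mathbb Z)^e$ | $p=2$ [11] | all primes $p$ | Thm. 6.1 |

Table 1: Classes of languages of generalized star height at most one

**Open problems** The main question is still whether some regular language has height greater than one. By Theorem 3.2, it cannot be recognized by a nilpotent group. Solvable groups are the natural next case. Our proof depends on the linearity of iterated sums in each weight, and we do not see a substitute for it there. The smallest group which our results do not cover is the affine group of the field with five elements, of order $20$. The symmetric group $S_4$ is not covered either.

It would also be interesting to extend Theorem 5.1 from quantifier-free formulas to all first-order formulas. The difficulty is that a first-order property of a position may depend on letters arbitrarily far outside the codeword containing it.
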